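\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

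\title[Regularity for the Navier-slip thin-film equation: a short proof]{A short proof of contact-line regularity for the Navier-slip thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the thin-film equation with quadratic mobility and zero contact angle near a traveling wave. Gnann proved that, for positive times, small perturbations of the wave can be expanded at the contact line to any prescribed order in powers of $x$ and $x^\beta$, where $\beta=\frac{\sqrt{13}-1}{4}$. His proof uses a hierarchy of weighted parabolic estimates that grows with the order.

\medskip

This note gives a self-contained proof from one energy estimate and two applications of the contraction principle. The first yields analyticity in time by Angenent's parameter trick. The second turns analyticity in time into analyticity in $(x,x^\beta)$. There is no induction on the order. As a result, one smallness condition serves for all orders and the full expansion converges, which was left open in Gnann's work.
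\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The free-boundary problem}
In lubrication approximation, the height $h$ of a viscous film that slips on its substrate and wets it perfectly obeys
\begin{subequations}\label{tfe}
\begin{align}
\partial_t h+\partial_z\left(h^2\partial_z^3h\right)&=0 &&\text{for } t>0,\ z>Z_0(t),\\
h=\partial_zh&=0 &&\text{for } t>0,\ z=Z_0(t),\\
\lim_{z\searrow Z_0(t)}h\,\partial_z^3h&=Z_0'(t) &&\text{for } t>0.
\end{align}
\end{subequations}
The equation degenerates at the \emph{contact line} $Z_0(t)$. It has the traveling-wave solution $h=(z+\frac38t)^{3/2}$. Giacomelli, Gnann, Kn\"upfer, and Otto \cite{ggko} showed that \eqref{tfe} is well posed near this wave, and Gnann \cite[Th.~2.1]{g} determined the behavior of their solutions at the contact line to arbitrary order. Our purpose is to give a simpler proof of the latter theorem.

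\subsection{Transformations}
We use the variables of \cite{ggko,g}. Define $Z$ by $h(t,Z(t,x))=x^{3/2}$, and put $F:=1/\partial_xZ$ and $D:=x\partial_x$. Then \eqref{tfe} becomes
\begin{equation}\label{eqF}
x\partial_tF+\MM(F)=0,\qquad \MM(F):=F^2D\left(D+\tfrac32\right)F\left(D-\tfrac12\right)F\left(D+\tfrac12\right)F,
\end{equation}
where each operator acts on the whole expression to its right. The wave is $F\equiv1$, and $u:=F-1$ solves
\begin{subequations}\label{cauchy}
\begin{align}
x\partial_tu+p(D)u&=\NN(u)\quad\text{for } t,x>0,\label{pde}\\
u_{|t=0}&=u^{(0)}.
\end{align}
\end{subequations}
Here $\NN(u):=p(D)u-\MM(1+u)$, and $p(D)$ is the linearization of $\MM$ at $1$:
\begin{equation}\label{poly}
p(\zeta)=\zeta^4+2\zeta^3-\tfrac98\zeta=\zeta(\zeta-\beta)\left(\zeta+\beta+\tfrac12\right)\left(\zeta+\tfrac32\right),\qquad \beta:=\tfrac{\sqrt{13}-1}{4}\in\left(\tfrac12,\tfrac23\right).
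\end{equation}
Since $\NN$ has no linear part and vanishes on constants, $\NN(u)$ is a linear combination of products
\begin{equation}\label{monomials}
(D^{j_1}u)\cdots(D^{j_n}u)\quad\text{with}\quad 2\le n\le5\quad\text{and}\quad 1\le j_1+\dots+j_n\le4.
\end{equation}
Equation \eqref{pde} is invariant under the scaling $(t,x)\mapsto(\tau t,\tau x)$, $\tau>0$.

\subsection{Notation}
Throughout we fix
\begin{equation}\label{delta}
0<\delta<\beta-\tfrac12\quad\text{and}\quad\mu:=1-2\delta,\qquad\text{so that}\quad \beta<\mu<1<2\beta.
\end{equation}
The notation $f\lesssim g$ means $f\le Cg$ with $C$ depending only on $\delta$. Functions may be complex-valued, and $B_r:=\{t\in\CC:\abs{t-1}<r\}$. A subscript $0$ on a function of $x$ denotes its limit as $x\searrow0$.

\subsection{Weighted norms}
For $k\in\N_0$ and $\alpha\in\R$, let $H^k_\alpha$ and $\HH^k_\alpha:=H^k_{\alpha-\delta}\cap H^k_{\alpha+\delta}$ be the Hilbert spaces with the norms
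\[
\abs{v}_{k,\alpha}^2:=\sum_{j=0}^k\int_0^\infty x^{-2\alpha}\abs{D^jv}^2\,\frac{\d x}{x}\qquad\text{and}\qquad\norm{v}_{k,\alpha}^2:=\abs{v}_{k,\alpha-\delta}^2+\abs{v}_{k,\alpha+\delta}^2,
\]
and let $(\cdot,\cdot)_\alpha$ be the inner product of $H^0_\alpha$. The map $v\mapsto e^{-\alpha s}v(e^s)$ identifies $H^k_\alpha$ with $H^k(\R)$. For the finitely many weights used below, Sobolev's inequality therefore gives
\begin{equation}\label{sobolev}
\abs{v(x)}\lesssim x^\alpha\abs{v}_{1,\alpha}.
\end{equation}

Initial data are taken in the space $X$ with the norm
\[
\norm{u}_X^2:=\abs{u}_{4,-\delta}^2+\abs{Du}_{3,\delta}^2.
\]
By \eqref{sobolev}, $\abs{D^ju}\lesssim x^{-\delta}\norm u_X$ for $0\le j\le3$, and $\abs{D^ju}\lesssim x^{\delta}\norm u_X$ for $1\le j\le3$. Integrating $Du$ over $(0,1)$, we see that $u_0$ exists and that
\begin{equation}\label{supX}
\abs{D^ju(x)}\lesssim(1+x)^{-\delta}\norm u_X\quad\text{for } 0\le j\le3.
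\end{equation}
Solutions are sought in the Banach space $U$ with the norm $\tn{\cdot}:=\tn{\cdot}_\infty$, where
\[
\tn u_T:=\esssup_{0<t<T}\norm{u(t)}_X+\left(\int_0^T\left(\norm{x\partial_tu}_{2,\frac12}^2+\norm{Du}_{5,\frac12}^2\right)\d t\right)^{1/2}\quad\text{for } 0<T\le\infty.
\]
Proposition~\ref{prop:lin} shows that $U\subset C([0,\infty);X)$, so the initial condition makes sense in $U$.

\section{The main result}

\subsection{A regularity result}
The functions in the kernel of $p(D)$ that are bounded near $x=0$ are spanned by $1$ and $x^\beta$. The term $x\partial_tu$ raises exponents by one, and the nonlinearity adds exponents. This suggests the sets
\[
K:=\{n_1+\beta n_2:n_1,n_2\in\N_0\}\qquad\text{and}\qquad K_{N_0}:=\{i\in K:i<N_0\}.
\]

\begin{theorem}\label{th:main}
There are $\eps,\kappa,C>0$, depending only on $\delta$, such that for every real-valued $u^{(0)}$ with $\norm{u^{(0)}}_X\le\eps$, problem \eqref{cauchy} has exactly one solution $u\in U$. There are real-analytic functions $u_i:(0,\infty)\to\R$, $i\in K$, such that
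\begin{equation}\label{series}
u(t,x)=\sum_{i\in K}u_i(t)x^i\quad\text{for } 0<x<\kappa t,
\end{equation}
with absolute convergence. For every $N_0\in\N_0$, the function $R_{N_0}$ defined by
\begin{equation}\label{expansion}
u(t,x)=\sum_{i\in K_{N_0}}u_i(t)x^i+R_{N_0}(x,t)\,x^{N_0}\quad\text{for all } t,x>0
\end{equation}
is continuous for $t>0$ up to $x=0$. For all $t>0$,
\begin{subequations}\label{decay}
\begin{align}
\abs{u_i(t)}&\le C\norm{u^{(0)}}_X\,(1+t)^{-\delta}\,(\kappa t)^{-i},\label{decay1}\\
\sup_{x>0}\abs{R_{N_0}(x,t)}&\le C\norm{u^{(0)}}_X\,(1+t)^{-\delta}\,(\kappa t/2)^{-N_0}.\label{decay2}
\end{align}
\end{subequations}
\end{theorem}

This contains \cite[Th.~2.1]{g}. That theorem asserts that for each $N_0$ there are $\eps$, $k$, and $\delta$ such that, if
\begin{equation}\label{oldnorm}
\abs{u^{(0)}}_{k+6,-\delta}^2+\abs{u^{(0)}-u^{(0)}_0}_{k+6,\delta}^2\le\eps^2,
\end{equation}
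then the solution of \cite[Th.~3.1]{ggko} satisfies \eqref{expansion} with continuous $u_i$ and $R_{N_0}$, where $R_{N_0}$ is bounded in $x$ for each $t$, and $u_i=o(t^{-i})$ and $\sup_x\abs{R_{N_0}}=o(t^{-N_0})$ as $t\to\infty$. The solution in question is defined for $k\ge3$ and small $\delta$ and $\eps$. By the definition of its function space (recalled in \cite[Sec.~3.3, Sec.~4.1]{g} as the case $N_0=1$), it satisfies
\[
\sup_{t\ge0}\left(\abs u_{k+6,-\delta}^2+\abs{u-u_0}_{k+6,\delta}^2\right)+\int_0^\infty\left(\norm{\partial_tu}_{k+4,-\frac12}^2+\norm{u-u_0}_{k+8,\frac12}^2\right)\d t<\infty,
\]
and so it belongs to $U$. Since \eqref{oldnorm} implies $\norm{u^{(0)}}_X\le\eps$, it is the solution of Theorem~\ref{th:main}. Hence \cite[Th.~2.1]{g} holds with $k=3$ and with $\delta$ and $\eps$ independent of $N_0$. Apart from this identification, we use no result of \cite{ggko} or \cite{g}.

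\subsection{Discussion}
The proof in \cite{g}, which is the only earlier one we know of, builds on the well-posedness theory of \cite{ggko}. It removes the powers $x^i$ successively with the operators $D-i$ and proves maximal regularity for each resulting equation and its time derivatives. The errors from commutators and time weights are absorbed by means of a system of inequalities between derivative counts. Finally, the nonlinearity is estimated in the sum of all these norms. The constants degenerate as $N_0\to\infty$, and the convergence of \eqref{series} is left open in \cite[Sec.~2.2]{g}. Later work treats two lateral dimensions \cite{gp} and gives a shorter well-posedness theory for general mobilities \cite{gw}, in both cases with expansions of fixed low order.

\medskip

We keep the observation of \cite{g} that regularity in space is tied to regularity in time, but we establish the two one after the other. Time regularity needs no estimate beyond the one that gives existence. Once $u$ is holomorphic in $t$, the term $x\partial_tu$ is a small perturbation of $p(D)u$ near $x=0$, and no further parabolic theory is needed. The decay rates then follow by scaling.

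\medskip

The ingredients have the following origins. The weights $\frac12\pm\delta$, the passage from $u$ to $p(D)u$, the coercivity of $p(D-1)$, and the product estimate behind \eqref{nonlin} come from \cite{ggko}. We reprove them at a level of regularity at which the basic energy inequality suffices. Obtaining time analyticity from analytic dependence on a parameter is Angenent's idea \cite{a}; see also \cite{kl}. John \cite{j} and Seis \cite{s} proved time analyticity for the thin-film equation with linear mobility. Treating $x^\beta$ as an independent variable in a fixed-point argument is the method of Giacomelli, Gnann, and Otto \cite{ggo} for the ordinary differential equation of the source-type profile. Proposition~\ref{prop:space} is a statement of the kind known for Fuchsian partial differential equations \cite{bg,gt}. We prove it directly, with the uniform bounds that we need, on a conical domain as in the proofs of the Cauchy--Kovalevskaya theorem by Nagumo \cite{n} and Walter \cite{w}.

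\subsection{Return to the original variables}
By \eqref{series} and Proposition~\ref{prop:space} below, $u(t,x)=u^*(t,x,x^\beta)$ with $u^*(t,x,y)$ analytic near each point $(t,0,0)$, $t>0$. Integrating $\partial_xZ=(1+u)^{-1}$ gives
\[
\tilde x:=Z(t,x)-Z_0(t)=x\,\psi(t,x,x^\beta),\qquad\psi(t,x,y):=\int_0^1\frac{\d\theta}{1+u^*(t,\theta x,\theta^\beta y)}.
\]
The map $(t,x,y)\mapsto(t,x\psi,y\psi^\beta)$ has an analytic local inverse at $x=y=0$, and it sends $(t,x,x^\beta)$ to $(t,\tilde x,\tilde x^\beta)$. Thus $h/\tilde x^{3/2}=\psi^{-3/2}$ is an analytic function of $(t,\tilde x,\tilde x^\beta)$ near the contact line. This is the structure found in \cite{ggo} for the source-type solution.

\subsection{Outline}
Section~\ref{sec:linear} contains the energy estimate for the linearized problem. In Section~\ref{ssec:main} we state two propositions, on analyticity in time and in space, and deduce Theorem~\ref{th:main} from them. They are proved in Sections~\ref{ssec:time} and~\ref{ssec:space}.

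\section{The linear problem}\label{sec:linear}

We study
\begin{equation}\label{lin}
x\partial_tu+p(D)u=f,\qquad u_{|t=0}=u^{(0)}.
\end{equation}
Dividing by $x$ and applying $p(D)$, we find that $v:=p(D)u$ solves
\begin{equation}\label{linv}
\partial_tv+Av=Af,\qquad v_{|t=0}=p(D)u^{(0)},\qquad\text{where } A:=p(D)x^{-1}=x^{-1}p(D-1).
\end{equation}
We treat \eqref{linv} in the spaces $H:=\HH^0_0$ and $W:=\HH^2_{1/2}$.

\subsection{Ellipticity and coercivity}

\begin{lemma}\label{lem:ell}
\begin{itemize}
\item[(a)] The map $p(D):X\to H$ is an isomorphism. If $u\in X$ and $p(D)u\in W$, then $\norm{Du}_{5,\frac12}\lesssim\norm{p(D)u}_W$.
\item[(b)] The form $a(v,\phi):=(Av,\phi)_H$ extends from $C_c^\infty((0,\infty))$ to a bounded sesquilinear form on $W$, and $\re a(v,v)\gtrsim\norm v_W^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\hat v_\alpha(\xi)$ be the unitary Fourier transform of $e^{-\alpha s}v(e^s)$. On $\hat v_\alpha$, the operator $D$ acts as multiplication by $\alpha+\mathrm i\xi$.

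(a) For real $\gamma\ne\alpha$, the map $D-\gamma:H^{k+1}_\alpha\to H^k_\alpha$ is thus an isomorphism. Its inverse sends $v$ to
\[
\int_0^1\theta^{-\gamma}v(\theta x)\frac{\d\theta}\theta\quad\text{if }\gamma<\alpha,\qquad\text{and to}\quad-\int_1^\infty\theta^{-\gamma}v(\theta x)\frac{\d\theta}\theta\quad\text{if }\gamma>\alpha.
\]
Write $p(\zeta)=\zeta q(\zeta)$. By \eqref{delta}, the four weights $\pm\delta$ and $\frac12\pm\delta$ lie between the consecutive roots $-\beta-\frac12$ and $\beta$ of $q$. So $q(D)^{-1}:H^k_\alpha\to H^{k+3}_\alpha$ is given by the same formula for all four. For $v\in H$ there is a unique $u\in H^4_{-\delta}$ with $p(D)u=v$, and $Du=q(D)^{-1}v$. Both claims follow.

(b) By Plancherel's theorem,
\[
a(v,\phi)=\sum_{\alpha=\frac12\pm\delta}(p(D-1)v,\phi)_\alpha=\sum_{\alpha=\frac12\pm\delta}\int_\R p(\alpha-1+\mathrm i\xi)\,\hat v_\alpha\overline{\hat\phi_\alpha}\,\d\xi,
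\]
which is bounded on $W$. For real $\sigma$, \eqref{poly} gives
\[
\re p(\sigma+\mathrm i\xi)=\xi^4-6\sigma(1+\sigma)\xi^2+p(\sigma).
\]
All three coefficients are positive for $-1<\sigma<0$, and in particular for $\sigma=-\frac12\pm\delta$.
\end{proof}

\subsection{Maximal regularity}
We use the classical theorem of J.-L.~Lions \cite[Ch.~XVIII, \S1 and \S3]{dl}. Let $V\subset H$ be separable Hilbert spaces with dense and continuous embedding, so that $H$ embeds in the antidual $V'$. Let $A:V\to V'$ be bounded with $\re\langle Av,v\rangle+\norm v_H^2\ge c\norm v_V^2$ for some $c>0$, and let $T<\infty$. Then every $v\in L^2(0,T;V)\cap H^1(0,T;V')$ belongs to $C([0,T];H)$ and satisfies $\frac{\d}{\d t}\norm v_H^2=2\re\langle\partial_tv,v\rangle$. Moreover, there is exactly one such $v$ with prescribed $v(0)\in H$ and prescribed $\partial_tv+Av\in L^2(0,T;V')$.

\begin{proposition}\label{prop:lin}
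We have $U\subset C([0,\infty);X)$. For $u^{(0)}\in X$ and $f\in L^2(0,\infty;W)$, problem \eqref{lin} has exactly one solution $u=\LL[u^{(0)},f]\in U$, and
\begin{equation}\label{mr}
\tn u_T\lesssim\norm{u^{(0)}}_X+\norm f_{L^2(0,T;W)}\quad\text{for all } 0<T\le\infty.
\end{equation}
\end{proposition}

\begin{proof}
Take $V:=H\cap W$. Test functions are dense in $V$, so $V'$ is a space of distributions. By Lemma~\ref{lem:ell}(b), the differential operator $A$ maps $W$ boundedly into $V'$, with $\langle Av,\phi\rangle=a(v,\phi)$, and Lions' theorem applies.

If $u\in U$ and $T<\infty$, then $v:=p(D)u=q(D)Du$ lies in $L^2(0,T;V)$, and $\partial_tv=A(x\partial_tu)$ lies in $L^2(0,T;V')$. Hence $v\in C([0,T];H)$, and $u\in C([0,T];X)$ by Lemma~\ref{lem:ell}(a). If $u$ solves \eqref{lin}, then $v$ solves \eqref{linv}. This proves uniqueness.

For existence, let $v$ be the solution of \eqref{linv} given by Lions' theorem. The energy identity
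\[
\frac12\frac{\d}{\d t}\norm v_H^2+\re a(v,v)=\re a(f,v),
\]
Lemma~\ref{lem:ell}(b), and Young's inequality yield
\begin{equation}\label{energy}
\sup_{0<t<T}\norm v_H^2+\int_0^T\norm v_W^2\,\d t\lesssim\norm{u^{(0)}}_X^2+\int_0^T\norm f_W^2\,\d t.
\end{equation}
Define $u(t)\in X$ by $p(D)u(t)=v(t)$. For fixed $t$, the function
\[
u(t)-u^{(0)}-x^{-1}\int_0^t(f-v)\,\d t'
\]
lies in the kernel of $p(D)$ by \eqref{linv}. It is therefore a linear combination of $x^\beta$, $1$, $x^{-\beta-1/2}$, and $x^{-3/2}$. By \eqref{sobolev} it is also $O(x^{-\delta}+x^{-1/2})$ on all of $(0,\infty)$, so it vanishes. Thus $x\partial_tu=f-v$, which is \eqref{lin}. This identity, \eqref{energy}, and Lemma~\ref{lem:ell}(a) give \eqref{mr}.
\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

\subsection{The main steps}\label{ssec:main}
Below, $r\in(0,\frac16)$ is a constant depending only on $\delta$, which is fixed in Section~\ref{ssec:time}.

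\begin{definition}
A \emph{local solution of size $\eta$} is a solution $w$ of \eqref{pde} on $B_{3r}\times(0,1]$ such that $w,Dw,\dots,D^4w$ are continuous, are holomorphic in $t$, and satisfy
\begin{equation}\label{local}
\abs{w_0(t)}\le\eta\qquad\text{and}\qquad\abs{D^j(w-w_0)(t,x)}\le\eta\,x^{\mu/2}\quad\text{for } 0\le j\le4.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:time}
If $\norm{u^{(0)}}_X$ is sufficiently small, then \eqref{cauchy} has exactly one solution $u\in U$, and $\tn u\lesssim\norm{u^{(0)}}_X$. For every $\tau>0$, the function $(t,x)\mapsto u(\tau t,\tau x)$ extends from real $t$ to a local solution of size
\[
\eta(\tau):=C_0(1+\tau)^{-\delta}\norm{u^{(0)}}_X,
\]
where $C_0$ depends only on $\delta$.
\end{proposition}

\begin{proposition}\label{prop:space}
There are $\eta_0,\kappa\in(0,1)$, depending only on $\delta$, with the following property. Put $\varrho:=\max\{\abs x,\abs y^{1/\beta}\}$ and
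\[
\Omega:=\left\{(t,x,y)\in\CC^3:\frac{\abs{t-1}}r+\frac\varrho\kappa<1\right\},\qquad\Gamma:=\left\{(t,x,x^\beta)\in\Omega:x>0\right\}.
\]
For every local solution $w$ of size $\eta\le\eta_0$ there is a holomorphic function $w^*$ on $\Omega$ such that $\abs{w^*}\lesssim\eta$ and $w^*(t,x,x^\beta)=w(t,x)$ on $\Gamma$.
\end{proposition}

We first derive the theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $\eps$ so small that Proposition~\ref{prop:time} applies and $C_0\eps\le\eta_0$. By uniqueness, $u$ is real. Fix $\tau>0$ and apply Proposition~\ref{prop:space} to $w(t,x)=u(\tau t,\tau x)$. Since $\beta$ is irrational, each $i\in K$ has a unique representation $i=n_1+\beta n_2$. Let $w^*_i(t)$ be the Taylor coefficient of $x^{n_1}y^{n_2}$ in $w^*(t,\cdot,\cdot)$. It is holomorphic in $B_r$. The slices of $\Omega$ at fixed $t$ are bidiscs, so for real $t\in B_r$,
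\[
u(\tau t,\tau x)=\sum_{i\in K}w^*_i(t)x^i\quad\text{for } 0<x<\kappa\left(1-\abs{t-1}/r\right),
\]
with absolute convergence. At $t=1$ the bidisc has radii $\kappa$ and $\kappa^\beta$, and Cauchy's estimates give $\abs{w_i^*(1)}\lesssim\eta(\tau)\kappa^{-i}$. This proves \eqref{series} and \eqref{decay1} with $u_i(\tau):=\tau^{-i}w^*_i(1)$. Every $K_{N_0}$ is finite, so the coefficients of such a series are determined by its sum. Hence they are real, and $u_i(\tau t)=\tau^{-i}w^*_i(t)$ for $t$ near $1$. Thus $u_i$ is real-analytic.

The function $R_{N_0}$ is continuous for $x>0$ because $u$ and the $u_i$ are. Near $x=0$ it equals $\sum_{i\ge N_0}u_i(t)x^{i-N_0}$, which converges locally uniformly by \eqref{decay1}.

It remains to prove \eqref{decay2}. Put $\xi:=2x/(\kappa t)$, so that $\abs{u_i(t)x^i}\lesssim\eta(t)2^{-i}\xi^i$, and note that $\sum_{i\in K}2^{-i}<\infty$. For $\xi\le1$, \eqref{series} gives
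\[
\abs{R_{N_0}}\,x^{N_0}\lesssim\eta(t)\sum_{i\in K\setminus K_{N_0}}2^{-i}\xi^i\lesssim\eta(t)\,\xi^{N_0}.
\]
Next, $\abs{u(t,x)}\lesssim\eta(t)$ for all $x$, by \eqref{local} if $x\le t$ and by \eqref{supX} if $x\ge t$. For $\xi\ge1$ we thus have
\[
\abs{R_{N_0}}\,x^{N_0}\lesssim\eta(t)\Big(1+\sum_{i\in K_{N_0}}2^{-i}\xi^i\Big)\lesssim\eta(t)\,\xi^{N_0}.\qedhere
\]
\end{proof}

\subsection{Analyticity in time}\label{ssec:time}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
\emph{The nonlinear estimate.} By \eqref{monomials}, $D^\ell\NN(u)$ with $\ell\le2$ is a linear combination of products of at least two factors $D^ju$, with between one and six derivatives in total. Pick a factor with the most derivatives. It has $1\le j\le6$, so its norm in $L^2(0,T;\HH^0_{1/2})$ is at most $\tn u_T$. Every other factor has $j\le3$, so its supremum is $\lesssim\tn u_T$ by \eqref{supX}. By multilinearity,
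\begin{equation}\label{nonlin}
\norm{\NN(u)-\NN(\tilde u)}_{L^2(0,T;W)}\lesssim\left(\tn u_T+\tn{\tilde u}_T\right)\tn{u-\tilde u}_T\quad\text{if }\tn u_T,\tn{\tilde u}_T\le1.
\end{equation}

\medskip

\emph{Existence with a parameter.} For $\lambda\in B_{6r}$ consider
\begin{equation}\label{lambda}
x\partial_tu+\lambda\,p(D)u=\lambda\,\NN(u),\qquad u_{|t=0}=u^{(0)}.
\end{equation}
Its solutions in $U$ are the fixed points of
\[
u\mapsto\LL\big[u^{(0)},(1-\lambda)p(D)u+\lambda\NN(u)\big].
\]
By \eqref{mr}, \eqref{nonlin}, and $\norm{p(D)u}_W\lesssim\norm{Du}_{5,\frac12}$, this map has Lipschitz constant $\lesssim r$ on the ball $\{\tn u\le r\}$. The same holds with $\tn\cdot_T$ in place of $\tn\cdot$. Fix $r$ so that these constants are at most $\frac12$. The image of $0$ has norm at most $C_1\norm{u^{(0)}}_X$, where $C_1\ge1$ is the constant in \eqref{mr}. Assume $2C_1\norm{u^{(0)}}_X<r$. Then there is a unique fixed point $u^\lambda$ in the ball, and
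\begin{equation}\label{apriori}
\tn{u^\lambda}\le2C_1\norm{u^{(0)}}_X.
\end{equation}
The iterates starting from $0$ are polynomials in $\lambda$ and converge uniformly. Hence $\lambda\mapsto u^\lambda\in U$ is holomorphic in $B_{6r}$. We set $u:=u^1$.

\medskip

\emph{Uniqueness.} Let $\tilde u\in U$ be any solution of \eqref{cauchy}. The function $T\mapsto\tn{\tilde u}_T$ is continuous and tends to $\norm{u^{(0)}}_X<r$ as $T\searrow0$. Whenever it is at most $r$, the estimates above bound it by $2C_1\norm{u^{(0)}}_X<r$. So it never reaches $r$, and $\tilde u=u$. For real $\lambda$, the function $u^\lambda(t/\lambda,x)$ belongs to $U$ and solves \eqref{cauchy}. Therefore
\begin{equation}\label{trick}
u^\lambda(t,x)=u(\lambda t,x)\quad\text{for real }\lambda\in B_{6r}.
\end{equation}

\medskip

\emph{Bounds at a fixed time.} Write $u^\lambda=\sum_{m\ge0}(\lambda-1)^mg_m$. By \eqref{apriori} and Cauchy's estimates, $\tn{g_m}\lesssim(6r)^{-m}\norm{u^{(0)}}_X$. Evaluating the series at time $t>0$ and using \eqref{trick}, we see that $u:(0,\infty)\to X$ is analytic and that $g_m=t^m\partial_t^mu/m!$. Consequently
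\[
t\partial_tg_m=m\,g_m+(m+1)g_{m+1}.
\]
Sobolev's inequality on the time interval $(\tau,2\tau)$ now gives
\begin{align*}
\tau\norm{Dg_m(\tau)}_{5,\frac12}^2&\lesssim\int_\tau^{2\tau}\left(\norm{Dg_m}_{5,\frac12}^2+\norm{t\partial_tDg_m}_{5,\frac12}^2\right)\d t\\
&\lesssim(m+1)^2(6r)^{-2m}\norm{u^{(0)}}_X^2.
\end{align*}
Summing over $m$, we obtain
\begin{equation}\label{fixedtime}
\norm{u^\lambda(\tau)}_X+\tau^{1/2}\norm{Du^\lambda(\tau)}_{5,\frac12}\lesssim\norm{u^{(0)}}_X\quad\text{for }\lambda\in B_{3r},\ \tau>0,
\end{equation}
and the power series of $u^\lambda(\tau)$ converges uniformly on $B_{3r}$ in the norm on the left.

Put $w(\lambda,x):=u^\lambda(\tau,\tau x)$. By \eqref{sobolev}, the functions $w,\dots,D^4w$ are continuous and are holomorphic in $\lambda$. For real $\lambda$ we have $w(\lambda,x)=u(\tau\lambda,\tau x)$, which solves \eqref{pde} with $\lambda$ as the time variable. By the identity theorem, $w$ solves \eqref{pde} for all $\lambda\in B_{3r}$. From \eqref{fixedtime} and \eqref{sobolev} with $\alpha=\frac12\pm\delta$ we get, for $x\le1$ and $1\le j\le4$,
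\[
\abs{D^jw(\lambda,x)}\lesssim\norm{u^{(0)}}_X\min_\pm\tau^{\pm\delta}x^{\frac12\pm\delta}\lesssim\norm{u^{(0)}}_X(1+\tau)^{-\delta}x^{\mu/2}.
\]
Integrating $Dw$ from $0$ gives the same bound for $w-w_0$. Finally, \eqref{supX} gives $\abs{w(\lambda,1)}=\abs{u^\lambda(\tau,\tau)}\lesssim(1+\tau)^{-\delta}\norm{u^{(0)}}_X$, so $w_0$ obeys this bound as well. This proves \eqref{local}.
\end{proof}

\subsection{Analyticity in space}\label{ssec:space}

\begin{proof}[Proof of Proposition~\ref{prop:space}]
We write the equation as a fixed-point problem that is contractive both on $\Omega$ and on $\Gamma$. Existence on $\Omega$ and uniqueness on $\Gamma$ then give the extension. We assume $\eta\le\frac12$ and $\kappa<1$. All implicit constants are independent of $\eta$ and $\kappa$.

\medskip

\emph{An inverse of $p(D)$.} For a function $g$ of $(t,x,y)$ and a root $\gamma$ of $p$, put
\[
g_\theta(t,x,y):=g(t,\theta x,\theta^\beta y),\qquad Dg:=\partial_\theta g_\theta\big|_{\theta=1},\qquad S_\gamma g:=\int_0^1\theta^{-\gamma}g_\theta\,\frac{\d\theta}\theta.
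\]
These definitions make sense on any set that is invariant under the dilations with $0<\theta\le1$. On $\Omega$ we have $D=x\partial_x+\beta y\partial_y$. We regard functions of $(t,x)$ with $x>0$ as functions on $\{y=x^\beta\}$. There $\varrho=x$, and $D$ has its previous meaning.

Let $[g]$ be the least constant $M$ such that $\abs g\le M\varrho^\mu$ on the set in question, and let $g$ be continuous with $[g]<\infty$. Since $\gamma\le\beta<\mu$, we have $[S_\gamma g]\le[g]/(\mu-\gamma)$. Differentiating $(S_\gamma g)_\sigma=\sigma^\gamma\int_0^\sigma\theta^{-\gamma}g_\theta\frac{\d\theta}\theta$ gives $DS_\gamma g=g+\gamma S_\gamma g$. Let $S$ be the product of the four operators $S_\gamma$. Then $D^jS$ with $j\le4$ is a linear combination of the identity and of products of the $S_\gamma$, and
\begin{equation}\label{S}
p(D)Sg=g,\qquad[D^jSg]\lesssim[g]\quad\text{for }0\le j\le4.
\end{equation}
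The integrals converge locally uniformly, so these operators preserve continuity and holomorphy.

\medskip

\emph{The fixed-point equation.} By \eqref{local}, $w_0$ is a uniform limit of holomorphic functions and hence holomorphic. Define $v$ by $1+w=(1+w_0)(1+v)$. Then $\abs{D^jv}\lesssim\eta x^{\mu/2}$ for $0\le j\le4$. Since $\MM$ is homogeneous of degree five, $\MM(1+w)=(1+w_0)^5(p(D)v-\NN(v))$. So \eqref{eqF} reads
\begin{equation}\label{eqv}
p(D)v=\GG(v):=\NN(v)-b_1\,x(1+v)-b_2\,x\partial_tv,
\end{equation}
where $b_1(t):=w_0'(1+w_0)^{-5}$ and $b_2(t):=(1+w_0)^{-4}$. On $B_{2r}\times(0,1]$ we have $\abs{b_2}\lesssim1$ and, by Cauchy's estimate, $\abs{b_1}+\abs{\partial_tv}\lesssim\eta$. As $\NN$ is at least quadratic and $\mu<1$, the function $f:=p(D)v$ satisfies $\abs f\lesssim\eta x^\mu$ there.

The difference $v-Sf$ lies in the kernel of $p(D)$ and tends to $0$ as $x\searrow0$. Since $\beta$ is the only positive root of $p$,
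\begin{equation}\label{vrep}
v=c(t)x^\beta+Sf,\qquad\text{where } c(t):=(v-Sf)(t,1).
\end{equation}
The function $c$ is holomorphic with $\abs c\lesssim\eta$ in $B_{2r}$, so $\abs{c'}\lesssim\eta$ in $B_r$. We now regard $b_1$, $b_2$, and $c$ as given. By \eqref{eqv} and \eqref{vrep}, the restriction of $f$ to $\Gamma$ is a fixed point of
\[
\Phi(g):=\GG(cy+Sg).
\]

For $\Sigma\in\{\Omega,\Gamma\}$, let $Y_\Sigma$ be the Banach space of continuous functions $g$ on $\Sigma$ with norm $[g]<\infty$ that are holomorphic in $(t,x,y)$ if $\Sigma=\Omega$, and in $t$ if $\Sigma=\Gamma$.

\medskip

\emph{The time derivative is a small perturbation.} We claim that
\begin{equation}\label{key}
[x\partial_tSg]\lesssim\kappa\,[g]\quad\text{for } g\in Y_\Sigma.
\end{equation}
Put $\phi:=Sg$. Since $\theta\partial_\theta\phi_\theta=(D\phi)_\theta$, integration by parts and \eqref{S} give
\[
\phi=\int_0^1\ln(1/\theta)\,(D^2\phi)_\theta\,\frac{\d\theta}\theta.
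\]
Let $(t,x,y)\in\Sigma$ with $\varrho>0$. If $\abs{t'-t}\le r(1-\theta)\varrho/\kappa$, then $(t',\theta x,\theta^\beta y)\in\Sigma$. Cauchy's estimate on this disc yields
\[
\abs{\partial_t(D^2\phi)_\theta}\le\frac{\kappa}{r(1-\theta)\varrho}\,(\theta\varrho)^\mu\,[D^2\phi].
\]
As $\abs x\le\varrho$, we obtain
\[
\abs{x\partial_t\phi}\le\frac\kappa r\,\varrho^\mu\,[D^2\phi]\int_0^1\frac{\ln(1/\theta)}{1-\theta}\,\theta^{\mu-1}\,\d\theta.
\]
The integral is finite, so \eqref{key} follows from \eqref{S}. By Cauchy's formula, $\partial_t$ preserves continuity and holomorphy, and thus $x\partial_tSg\in Y_\Sigma$.

\medskip

\emph{Conclusion.} Since $\abs y\le\varrho^\beta$, $\varrho<1$, and $\mu<1<2\beta$, the function
\[
\Phi(0)=\NN(cy)-b_1x(1+cy)-b_2c'xy
\]
satisfies $[\Phi(0)]\lesssim\eta$. If $[g]\le1$, then $\abs{D^j(cy+Sg)}\lesssim\varrho^\beta\le\kappa^\beta$ on $\Sigma$ for $0\le j\le4$. We estimate the first two terms of $\GG$ with \eqref{S}, using again that $\NN$ is at least quadratic, and the third with \eqref{key}. This gives
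\[
[\Phi(g)-\Phi(\tilde g)]\lesssim(\kappa^\beta+\kappa)\,[g-\tilde g]\quad\text{for } g,\tilde g\in Y_\Sigma\text{ with }[g],[\tilde g]\le1.
\]
Fix $\kappa$ so that this Lipschitz constant is at most $\frac12$. Then fix $\eta_0$ so that $\eta\le\eta_0$ implies $[\Phi(0)]\le\frac12$ and $[f]\le1$. Now $\Phi$ is a contraction of the closed unit ball of $Y_\Sigma$ into itself, for both choices of $\Sigma$.

Let $f^*$ be the fixed point in $Y_\Omega$. It satisfies $[f^*]\le2[\Phi(0)]\lesssim\eta$. Restriction to $\Gamma$ commutes with $\Phi$, so uniqueness in the unit ball of $Y_\Gamma$ gives $f^*=f$ on $\Gamma$. By \eqref{vrep} and \eqref{S}, the function
\[
w^*:=w_0+(1+w_0)(cy+Sf^*)
\]
has the required properties.
\end{proof}

\end{document}
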